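\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FamilyF}{\mathscr{F}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\loopauto}[2]{\ensuremath{\hat\Gamma_{#1}({#2})}}
\newcommand{\goes}[1]{\xrightarrow{\,#1\,}}
\newcommand{\elt}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Path Relations and the Loop Problem]
{Path Relations and the Loop Problem \\ for Rees Matrix Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the loop problem of a finitely generated Rees
matrix semigroup, with or without zero, is the Kleene closure of a rational
transduction of the loop problem of the underlying semigroup. This contains
two theorems of Kambites. We also prove his partial converse directly, and
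recover his description of the completely zero-simple semigroups with
context-free loop problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Much can be learned about a finitely generated group from its \textit{word
problem}, the language of words which label closed paths in its Cayley
graph. Kambites \cite{KambitesLoop} carried this point of view over to
semigroups by allowing the edges of the Cayley graph to be traversed
backwards. The labels of the closed paths at the identity then form a
language called the \textit{loop problem}.

In \cite{KambitesRees} he determined how this language behaves under the
\textit{Rees matrix construction}. If $M$ is a finitely generated Rees
matrix semigroup without zero over $S$, then its loop problem is the Kleene
closure of a rational transduction of that of $S$
\cite[Theorem~4.1]{KambitesRees}. For the construction with zero, the loop
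problem of $M$ can be built from that of $S$ by rational transductions,
unions, products and Kleene closures \cite[Theorem~4.2]{KambitesRees}. The
argument for the first theorem is an induction on paths, with separate cases
for the two implications and the two directions of an edge. The second is
deduced by adjoining a zero to $S$, applying the first, and taking a Rees
quotient, and so needs two further preservation results. We know of no other
proof. Brough, Cain and Pfeiffer \cite{Brough19} have an analogous theorem
for a different language, which corresponds to paths that change direction
only once.

Our purpose is to prove both theorems by one short argument. We cover $M$ by
finitely many copies of $S$, treating the zero as a copy which has been
collapsed to a point. The edges with a given label from one copy to another
are then described \emph{exactly} by a regular set of path labels for $S$.
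An exact description of edges survives reversal and concatenation, so
backward edges and longer paths need no further calculation. None of the
auxiliary results of \cite{KambitesRees} is required, and the sharper
conclusion of the first theorem is obtained in the presence of a zero as
well.

From \cite{KambitesLoop,KambitesRees} we keep the ideas of cutting a loop at
its visits to the identity and of storing the two Rees indices in the state
of a transducer. Defining the edges of one graph by regular sets of two-way
paths in another is a standard technique, found in the inverse rational
mappings of Caucal \cite{Caucal96}; its connection with rational
transductions is studied by Urvoy \cite{Urvoy03}. What we add is the
treatment of the zero and the particular languages in
Proposition~\ref{prop_relations}.

Five sections follow. Section~\ref{sec_prelim} fixes notation, and
Section~\ref{sec_paths} describes the relations we need. The main theorem is
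proved in Section~\ref{sec_semitorees}, and the results of
\cite{KambitesRees} in the opposite direction in
Section~\ref{sec_reestosemi}. Section~\ref{sec_czeros} treats completely
zero-simple semigroups; it is the only one which relies on outside results
other than basic facts about regular languages.

\section{Preliminaries}\label{sec_prelim}

This section collects the definitions and a few of their immediate
consequences. Semigroups and index sets are non-empty, and maps are written
on the right. We write $S^1$ for $S$ with a new identity $1$ adjoined,
whether or not $S$ has one already.

A \textit{choice of generators} for $S$ is a surjective morphism
$\sigma : X^+ \to S$; it is \textit{finite} if $X$ is. Let
$\ol{X} = \{ \ol{x} \mid x \in X \}$ be a disjoint copy of $X$, put
$\hat{X} = X \cup \ol{X}$, and extend the bar to $\hat{X}^*$ by the rules
$\ol{\ol{x}} = x$ and $\ol{uv} = \ol{v}\,\ol{u}$. The \textit{loop
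automaton} $\loopauto{\sigma}{S}$ has vertex set $S^1$. For each
$s \in S^1$ and $x \in X$ it has a \textit{positive} edge from $s$ to
$s(x\sigma)$ labelled $x$, and a \textit{negative} edge from $s(x\sigma)$ to
$s$ labelled $\ol{x}$. We write $s \goes{u} t$ if some path from $s$ to $t$
has label $u$. The \textit{loop problem} is
$$L_\sigma(S) \ = \ \{ u \in \hat{X}^* \mid 1 \goes{u} 1 \}.$$
No positive edge ends at $1$, and no negative edge starts there. Also
$s \goes{u} t$ if and only if $t \goes{\ol{u}} s$, and for $w \in X^+$ we
have $s \goes{w} t$ if and only if $t = s(w\sigma)$. Hence
\begin{equation}\label{eq_ends}
w\, u\, \ol{w'} \in L_\sigma(S) \iff w\sigma \goes{u} w'\sigma
\qquad (w, w' \in X^+,\ u \in \hat{X}^*).
\end{equation}

A \textit{transducer} is a finite automaton whose edges are labelled by
pairs of words. The set $\rho$ of pairs which it accepts is a
\textit{rational transduction}, and the language
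$L\rho = \{ v \mid (u,v) \in \rho \text{ for some } u \in L \}$ is called a
rational transduction of $L$. We permit an edge to be labelled $(R,v)$ with
$R$ a regular language, meaning that it may be read as $(u,v)$ for any
$u \in R$. Such an edge is shorthand for a copy of a finite automaton for
$R$, which outputs $v$ on entry and nothing thereafter.

Given a second choice of generators $\sigma' : Y^+ \to S$, send each
$y \in Y$ to a word $w \in X^+$ with $w\sigma = y\sigma'$, and send $\ol{y}$
to $\ol{w}$. Each letter connects the same pairs of vertices as its image,
so $L_{\sigma'}(S)$ is the inverse image of $L_\sigma(S)$ under this
morphism. Thus, as observed in \cite{KambitesLoop}, whether the loop problem
lies in a family closed under rational transduction does not depend on the
finite choice of generators.

Finally, let $I$ and $J$ be sets and let $P$ be a $J \times I$ matrix over
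$S \cup \{0\}$, where $0$ is a new symbol. The \textit{Rees matrix semigroup
with zero} $M^0(S;I,J;P)$ is the set $(I \times S \times J) \cup \{0\}$ with
$$(i,s,j)(i',s',j') \ = \ (i,\, s P_{ji'} s',\, j')
\quad \text{if } P_{ji'} \neq 0,$$
and with all other products equal to $0$. When no entry of $P$ is $0$,
deleting $0$ leaves the \textit{Rees matrix semigroup without zero}
$M(S;I,J;P)$. If either semigroup is finitely generated, then $I$ and $J$
are finite and $S$ is finitely generated (compare \cite{Ayik99}). Indeed,
every index must occur in a generator, and $S$ is generated by the middle
coordinates of the non-zero generators together with the non-zero entries
of $P$.

\section{Path Relations}\label{sec_paths}

Here we show that some simple relations on a semigroup can be recognised by
walking in its loop automaton. Fix a finite choice of generators
$\sigma : X^+ \to S$. For $R \subseteq \hat{X}^*$ put
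$$[R] \ = \ \{ (s,t) \in S^1 \times S^1 \mid
s \goes{u} t \text{ for some } u \in R \}.$$
A \textit{path relation} is a relation $[R]$ with $R$ regular. It matters
that the relations below contain no pair involving the vertex $1$.

\begin{proposition}\label{prop_relations}
The relations $\emptyset$, $S \times S$ and $\{ (s,sc) \mid s \in S \}$,
where $c \in S$, are path relations, and so are their converses.
\end{proposition}
\begin{proof}
The first is $[\emptyset]$. The second is $[\ol{X}^{+} X^+]$: a path which
starts with a negative edge and ends with a positive one has both ends in
$S$, and from any element of $S$ one can walk backwards to $1$ and then
forwards to any element of $S$.

For the third, note that $s \goes{\ol{x}x} t$ if and only if
$s = b(x\sigma) = t$ for some $b \in S^1$. So if
$D = \{ \ol{x}x \mid x \in X \}$ then $[D] = \{ (s,s) \mid s \in S \}$, and
the required relation is $[Dw]$ for any $w \in X^+$ with $w\sigma = c$.

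The converse of $[R]$ is $[\ol{R}]$, and $\ol{R}$ is regular if $R$ is,
since it arises from $R$ by reversal and renaming of letters.
\end{proof}

\section{From Semigroups to Rees Matrix Semigroups}\label{sec_semitorees}

We can now prove the main theorem, for both constructions together.

\begin{theorem}\label{thm_main}
Let $M = M(S;I,J;P)$ or $M = M^0(S;I,J;P)$ be finitely generated, and let
$\sigma : X^+ \to S$ and $\tau : Y^+ \to M$ be any finite choices of
generators. Then $L_\tau(M) = (L_\sigma(S)\rho)^*$ for some rational
transduction $\rho$.
\end{theorem}
\begin{proof}
Let $Q$ be the finite set $I \times J$, with the symbol $0$ added in the
case $M = M^0(S;I,J;P)$. For $s \in S$ and $q \in Q$ put
$$\elt{s}{q} \ = \ \begin{cases}
(i,s,j) & \text{if } q = (i,j), \\
0 & \text{if } q = 0.
\end{cases}$$
Every element of $M$ has this form. Fix one such expression for each
element, and for $y \in Y$ write the one fixed for $y\tau$ as
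$\elt{w_y\sigma}{p_y}$ with $w_y \in X^+$.

For $q,r \in Q$ and $a \in \hat{Y}$, consider the relation
$$E(q,a,r) \ = \ \{ (s,t) \in S \times S \mid
\elt{s}{q} \goes{a} \elt{t}{r} \text{ in } \loopauto{\tau}{M} \}.$$
Let $y \in Y$. If $q = (i,j)$ and $y\tau = (i',g,j')$ with
$P_{ji'} \neq 0$, then $E(q,y,r)$ is $\{ (s, sP_{ji'}g) \mid s \in S \}$ for
$r = (i,j')$, and is empty for all other $r$. Otherwise
$\elt{s}{q}(y\tau) = 0$ for every $s$, so $E(q,y,r)$ is $S \times S$ for
$r = 0$, and is empty for all other $r$. Moreover $E(q,\ol{y},r)$ is the
converse of $E(r,y,q)$. By Proposition~\ref{prop_relations}, there are
therefore regular languages $R(q,a,r) \subseteq \hat{X}^*$ with
\begin{equation}\label{eq_exact}
[R(q,a,r)] \ = \ E(q,a,r).
\end{equation}

Let $\rho$ be accepted by the transducer whose states are the elements of
$Q$, an initial state $A$ and a terminal state $Z$, and whose edges are
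$$A \goes{(w_y,\ y)} p_y, \qquad
q \goes{(R(q,a,r),\ a)} r, \qquad
p_y \goes{(\ol{w_y},\ \ol{y})} Z$$
for all $y \in Y$, $a \in \hat{Y}$ and $q,r \in Q$.

Let $K$ be the set of labels of non-empty paths from $1$ to $1$ in
$\loopauto{\tau}{M}$ whose intermediate vertices all lie in $M$. Then
$L_\tau(M) = K^*$, so it is enough to show that $K = L_\sigma(S)\rho$. Every
word in either language has the form $v = y a_1 \dots a_n \ol{z}$ with
$y,z \in Y$, $n \geq 0$ and $a_k \in \hat{Y}$. For such a word, the
following are equivalent:
\begin{itemize}
\item[(i)] $v \in K$;
\item[(ii)] there is a sequence $(s_0,q_0), \dots, (s_n,q_n)$ in
$S \times Q$, from $(w_y\sigma, p_y)$ to $(w_z\sigma, p_z)$, with
$(s_{k-1},s_k) \in E(q_{k-1},a_k,q_k)$ for $1 \leq k \leq n$;
\item[(iii)] there are a sequence $q_0, \dots, q_n$ in $Q$, from $p_y$ to
$p_z$, and a word
$$u \in R(q_0,a_1,q_1) \cdots R(q_{n-1},a_n,q_n)$$
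such that $w_y\sigma \goes{u} w_z\sigma$ in $\loopauto{\sigma}{S}$;
\item[(iv)] $v \in L_\sigma(S)\rho$.
\end{itemize}
Indeed, (i) gives (ii) on writing the intermediate vertices of the path in
their fixed expressions, and conversely the elements $\elt{s_k}{q_k}$ from
(ii) are the intermediate vertices of a suitable path. Conditions (ii) and
(iii) are equivalent by \eqref{eq_exact}. Lastly, the inputs from which the
transducer can produce $v$ are the words $w_y u \ol{w_z}$ with $u$ in one of
the products in (iii), so (iii) and (iv) are equivalent by \eqref{eq_ends}.
\end{proof}

The case without zero is \cite[Theorem~4.1]{KambitesRees}. The following
immediate consequence contains \cite[Theorem~4.2]{KambitesRees}.

\begin{corollary}\label{cor_family}
Suppose that a family of languages $\FamilyF$ is closed under rational
transduction and Kleene closure, and contains the loop problem of $S$. Then
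it contains the loop problem of every finitely generated Rees matrix
semigroup over $S$, with or without zero.
\end{corollary}

Closure under union and product, assumed in \cite{KambitesRees}, is not
used here. (That these two hypotheses can be dropped could also be deduced
from the general theory of \cite{Ginsburg70}.)

We remark that the factor $D$ in the proof of
Proposition~\ref{prop_relations} cannot be left out. Take $S = \{x\}^+$,
$I = \{i\}$, $J = \{j\}$ and $P_{ji} = x$, so that $M = M(S;I,J;P)$ is
generated by $y\tau = (i,x,j)$ and $z\tau = (i,x^2,j)$. Without $D$, the
transducer would turn $x^2\, \ol{x}^2\, x^2\, \ol{x}^2 \in L_\sigma(S)$ into
$z\, \ol{y}\, y\, \ol{z}$. This word is not in $L_\tau(M)$, since no edge
labelled $y$ ends at $z\tau$. The transducer in the arXiv version of
\cite{KambitesRees} does accept this pair, so it needs a correction of this
kind, although the theorem stated there is unaffected.

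\section{From Rees Matrix Semigroups to Subsemigroups}\label{sec_reestosemi}

We turn to the partial converses
\cite[Theorems~5.2 and~5.3]{KambitesRees}. The map $f$ below makes the
replacement used in \cite[Proposition~5.1]{KambitesRees}. Viewing it as a
retraction of graphs lets us apply it to a whole loop at once.

\begin{theorem}\label{thm_sub}
Let $M = M(S;I,J;P)$ or $M = M^0(S;I,J;P)$. Suppose that $P_{ji} \neq 0$,
and that $SP_{ki} \subseteq SP_{ji}$ for all $k \in J$ with
$P_{ki} \neq 0$. Let $T$ be the subsemigroup $\{i\} \times S \times \{j\}$.
If a choice of generators $\tau : Y^+ \to M$ restricts to a choice of
generators $\sigma : X^+ \to T$, where $X \subseteq Y$, then
$L_\sigma(T) = L_\tau(M) \cap \hat{X}^*$.
\end{theorem}
\begin{proof}
Since $\loopauto{\sigma}{T}$ is a subgraph of $\loopauto{\tau}{M}$, the left
side is contained in the right. For the other inclusion, put
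$$C \ = \ \{1\} \cup \{ (i,s,k) \mid s \in S,\ k \in J,\ P_{ki} \neq 0 \}.$$
Let $f : C \to T^1$ fix $T^1$ pointwise and send each remaining $(i,s,k)$ to
some $(i,s',j)$ with $s'P_{ji} = sP_{ki}$. Then $(mf)t = mt \in T$ for all
$m \in C$ and $t \in T$.

Consider an edge from $m$ to $mt$ with label $x \in X$, so that
$t = x\sigma \in T$. If $m \notin C$, then $mt$ is zero or has first
coordinate other than $i$, and neither end of the edge lies in $C$. If
$m \in C$, then both ends lie in $C$, and $(mf)t = mt = (mt)f$, so $f$
carries the edge to an edge of $\loopauto{\sigma}{T}$ with the same label.
The same therefore holds for the reverse edges. Hence a loop at $1$ with
label in $\hat{X}^*$ stays in $C$, and $f$ carries it to a loop at $1$ in
$\loopauto{\sigma}{T}$ with the same label.
\end{proof}

\begin{theorem}\label{thm_unit}
Let $S$ be a monoid, let $M = M(S;I,J;P)$ or $M = M^0(S;I,J;P)$ be finitely
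generated, and suppose some entry of $P$ is a unit of $S$. Then, for
suitable finite choices of generators, the loop problem of $S$ is obtained
from that of $M$ by intersecting with a regular language.
\end{theorem}
\begin{proof}
If $P_{ji}$ is a unit then $SP_{ji} = S$, so the hypothesis on $P$ in
Theorem~\ref{thm_sub} holds, and $s \mapsto (i, sP_{ji}^{-1}, j)$ is an
isomorphism from $S$ to $T$. Use it to transfer a finite choice of
generators from $S$ to $T$, extend this to a finite choice of generators for
$M$, and apply Theorem~\ref{thm_sub}.
\end{proof}

\section{Completely Zero-simple Semigroups}\label{sec_czeros}

As in \cite{KambitesRees}, the two directions combine when the underlying
semigroup is a group. A semigroup $M$ with zero is \textit{completely
zero-simple} if its only ideals are $\{0\}$ and $M$, and it has a minimal
non-zero idempotent. We use the Rees theorem \cite{Rees40} (see also
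\cite[Theorem~3.2.3]{Howie95}) in the following form. Such a semigroup has
non-zero maximal subgroups, and if $G$ is any one of them then
$M \cong M^0(G;I,J;P)$ for some matrix $P$ with no zero row or column.

\begin{theorem}\label{thm_czeros}
Let $M$ be a finitely generated completely zero-simple semigroup and $G$ any
non-zero maximal subgroup of $M$. Then $G$ is finitely generated, and a
family of languages closed under rational transduction and Kleene closure
contains the loop problem of $M$ if and only if it contains that of $G$.
\end{theorem}
\begin{proof}
Write $M$ as $M^0(G;I,J;P)$. Finite generation was shown in
Section~\ref{sec_prelim}. One implication is Corollary~\ref{cor_family}. The
other follows from Theorem~\ref{thm_unit}, because $P$ has a non-zero entry,
which is a unit, and intersection with a regular language is a rational
transduction.
\end{proof}

Since $G$ is arbitrary, this is \cite[Theorem~6.1]{KambitesRees}, in the
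stronger form announced there without proof.

For the last result, \cite[Corollary~6.2]{KambitesRees}, we need two
classical facts. The context-free languages are closed under union, rational
transduction and Kleene closure \cite{Berstel79}. By the work of Muller and
Schupp \cite{Muller83} and Dunwoody \cite{Dunwoody85}, the finitely
generated groups with context-free word problem are precisely those which
are \textit{virtually free}, meaning that some subgroup of finite index is
free.

\begin{corollary}
Let $M$ be a finitely generated completely zero-simple semigroup. The loop
problem of $M$ is context-free exactly when every maximal subgroup of $M$ is
virtually free.
\end{corollary}
\begin{proof}
The subgroup $\{0\}$ is trivial. So by Theorem~\ref{thm_czeros} and the
facts above, we need only check that the loop problem of a finitely
generated group $G$ is context-free if and only if its word problem is. We
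recall the reason from \cite{KambitesLoop}. Take a finite choice of
generators $\sigma : X^+ \to G$, read $\ol{x}$ as $(x\sigma)^{-1}$, and let
$W \subseteq \hat{X}^*$ be the set of words representing the identity.
Sending the adjoined $1$ to the identity of $G$ retracts
$\loopauto{\sigma}{G}$ onto the Cayley graph of $G$ over $\hat{X}$. Hence,
for $g,h \in G$, we have $g \goes{u} h$ exactly when $u$ represents
$g^{-1}h$. By \eqref{eq_ends},
$$L_\sigma(G) = \{\epsilon\} \cup (W \cap X \hat{X}^* \ol{X})
\quad \text{and} \quad
W = \{ u \mid x u \ol{x} \in L_\sigma(G) \},$$
where $\epsilon$ is the empty word and $x$ is any fixed letter of $X$. So if
one of these languages is context-free then so is the other.
\end{proof}

\end{document}
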